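\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PMap}{\operatorname{PMap}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb R)}
\newcommand{\hyp}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\title[Asymptotically conformal maps and Houghton groups]{Asymptotically conformal maps and surface Houghton groups via normal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Aramayona--Domat--Leininger: if a hyperbolic surface $X$ has bounded pieces and its asymptotically conformal modular group $\Mod_0(X)$ contains the surface Houghton group, then the index is finite. The proof uses normal families to show that one level set of a displacement function is compact.
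\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be an orientable surface with $n$ ends, $1\le n<\infty$, none of them planar. One can ask a mapping class of $S$ to respect either a combinatorial or a conformal structure near infinity. A \emph{rigid structure} $\cR$ cuts the ends of $S$ into marked copies of a compact surface, called \emph{pieces}, and the classes that respect all but finitely many markings form the \emph{surface Houghton group} $\cH(S,\cR)$. A hyperbolic Riemann surface structure $X$ on $S$ determines the group $\Mod_0(X)$ of classes of quasiconformal maps whose dilatation tends to $1$ at infinity. Full definitions are in Section~\ref{sec:background}.

\medskip
\noindent{\bf Finite index.}
Say that $X$ has \emph{$D$--bounded pieces} if any two points in the same piece are at distance at most $D$ in $X$. Our purpose is to give a simpler proof of the following result, which is Theorem~A of \cite{ADL}.

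\begin{mainthm}[Aramayona--Domat--Leininger]\label{thm:main}
If $X$ has $D$--bounded pieces for some $D$, and $\cH(S,\cR)<\Mod_0(X)$, then $\cH(S,\cR)$ has finite index in $\Mod_0(X)$.
\end{mainthm}

The proof bounds the index in terms of $D$, $n$, and the genus of a piece. It does not require the pieces to have geodesic boundary. We refer to \cite{ADL} for the applications of the theorem to finiteness properties, $L^p$ modular groups, and end-periodic maps.

\medskip
\noindent{\bf Displacement.}
Given $D$, define constants $0<\epsilon<r$ by
\begin{equation}\label{eq:constants}
r=2D+2,\qquad \sinh(3\epsilon/2)\,\sinh(r/2)=1.
\end{equation}
For a homeomorphism $f\colon X\to X$, let
\[
\delta_f(x)=\max\{\,d(y,f(y)) : d(x,y)\le r\,\}.
\]
This function is continuous, since closed $r$--balls are compact and vary continuously with their centers. The main step is the following.

\begin{mainprop}\label{prop:level}
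If $X$ has $D$--bounded pieces and $f\colon X\to X$ is asymptotically conformal, then the level set $\{\delta_f=\epsilon\}$ is compact.
\end{mainprop}

By the intermediate value theorem, the inequality $\delta_f<\epsilon$ therefore spreads from a single point far out in an end to a whole neighborhood of that end. On this neighborhood $f$ is homotopic to the identity. So, to show that two maps agree up to homotopy near an end, it is enough to show that they are \emph{close} on one distant ball. Such pairs of maps are supplied by a compactness argument in $\PSL$.

\medskip
\noindent{\bf Earlier work.}
We keep the overall plan of \cite{ADL}: reduce to maps of flux zero, apply the pigeonhole principle in each end, and propagate outwards. In particular, Lemma~\ref{lem:families} below is a version of their Lemma~4.11. The difference lies in how that lemma is proved. In \cite[Section~4]{ADL}, adjacent pieces are enclosed in subsurfaces of controlled topology and intrinsic geometry, and these are given short filling curves with trivial stabilizer. Propagation is an induction over pieces, in which iterates of the map are used to build a subsurface where it is periodic. Controlling the lengths and positions of image curves relies on the asymptotically isometric representatives of Earle--Markovic--\v Sari\'c \cite{EMS}. None of these steps is needed here. We work with arbitrary asymptotically conformal representatives, and the only analytic input is the classical compactness theorem for quasiconformal maps.

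The ingredients of Proposition~\ref{prop:level} have precedents. Its proof adapts the classical argument that a non-abelian Fuchsian group has discrete normalizer \cite[Section~2.3]{Katok}; compare the discreteness results of Fujikawa--Shiga--Taniguchi \cite{FST}. Recentering an asymptotically conformal map at points that go to infinity is also a familiar device, used for instance in \cite{Saric}. Finally, the rigidity of such maps along the ends of a surface of bounded geometry was studied by Fujikawa--Matsuzaki \cite{FM11,FM13}, in their description of the mapping classes that act trivially on asymptotic Teichm\"uller space. We do not use their results.

\subsection{Outline}
Section~\ref{sec:background} collects definitions and standard facts. In Section~\ref{sec:bounded} we prove Proposition~\ref{prop:level} and apply it to maps of flux zero. Theorem~\ref{thm:main} follows in Section~\ref{sec:index}.

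\section{Background}\label{sec:background}

All homeomorphisms of surfaces preserve orientation. We identify $S$ with $X$, which carries its complete metric of curvature $-1$. We write $\PMap(S)$ for the group of mapping classes that fix every end, and $\Map_c(S)$ for the subgroup of classes with a compactly supported representative.

\subsection{Hyperbolic geometry}
Fix a point $o$ in the hyperbolic plane $\hyp$. A \emph{covering centered at $x\in X$} is a holomorphic universal covering $\pi\colon\hyp\to X$ with $\pi(o)=x$. It maps each ball about $o$ onto the ball of the same radius about $x$. A \emph{lift} of $f\colon X\to X$ is a map $F\colon\hyp\to\hyp$ with $\pi F=f\pi$. We use two facts about $\PSL$.
\begin{itemize}
\item[(H1)] The centralizer of a nontrivial element is abelian \cite[Section~2.3]{Katok}.
\item[(H2)] Non-commuting elements $a,b$ of a torsion-free Fuchsian group satisfy
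\[
\sinh\big(\tfrac12d(z,az)\big)\sinh\big(\tfrac12d(z,bz)\big)\ge1
\]
for all $z\in\hyp$ \cite[Theorem~8.3.1]{Beardon}.
\end{itemize}

\subsection{Asymptotically conformal maps}
A quasiconformal homeomorphism of $X$ is \emph{asymptotically conformal} if, for each $K>1$, it is $K$--quasiconformal off some compact set. These maps form a group, whose image in the mapping class group is $\Mod_0(X)$. Compactly supported diffeomorphisms are examples, so $\Map_c(S)<\Mod_0(X)$.

We recall the compactness theorem \cite[Sections~I.5 and~II.5]{LV}. Let $B\subset\hyp$ be compact, and let $F_k$ be $K$--quasiconformal homeomorphisms of $\hyp$ with $F_k(B)\cap B\ne\emptyset$. Then there is a quasiconformal homeomorphism $A$ of $\hyp$ such that, along a subsequence, $F_k\to A$ and $F_k^{-1}\to A^{-1}$ locally uniformly. On any open ball, the maximal dilatation of $A$ is at most the lower limit of those of the maps in the subsequence.

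\begin{lemma}\label{lem:limit}
Let $f$ be asymptotically conformal, and let $\pi_k$ be coverings centered at points $x_k$ that leave every compact set. Suppose $F_k$ is a lift of $f$ under $\pi_k$ with $F_k(B)\cap B\neq\emptyset$, for a fixed compact set $B$. Then along a subsequence $F_k^{\pm1}\to A^{\pm1}$ locally uniformly, for some $A\in\PSL$.
\end{lemma}

\begin{proof}
Each $F_k$ has the same maximal dilatation as $f$, so the compactness theorem gives a limit $A$. The images under $\pi_k$ of any fixed ball about $o$ leave every compact set, so the dilatation of $F_k$ on that ball tends to $1$. Hence $A$ is $1$--quasiconformal, that is, conformal.
\end{proof}

\subsection{Surface Houghton groups and flux}
We follow \cite{ABKL,ADL}. A rigid structure $\cR$ divides $S$ into a compact connected \emph{core} and, for each end $e$, a chain of pieces $Y^e_1,Y^e_2,\dots$ attached to one boundary curve of the core. Each piece has a \emph{marking}, which is a homeomorphism onto a fixed compact connected surface $P$ of genus $g\ge1$ with two boundary curves. Consecutive pieces are glued by a fixed identification of these two curves. The sets
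\[
U^e_k=Y^e_k\cup Y^e_{k+1}\cup\cdots
\]
form a basis of connected neighborhoods of $e$. The group $\cH(S,\cR)$ consists of the classes of homeomorphisms that send all but finitely many pieces to pieces, compatibly with the markings. It contains $\Map_c(S)$.

The \emph{flux} $\Phi\colon\PMap(S)\to\mathbb Z^n$ has coordinates
\[
\Phi_e(f)=\genus\big(U^e_k\setminus U^e_l\big)-\genus\big(f(U^e_k)\setminus U^e_l\big),\qquad l\gg k.
\]
It is a homomorphism, independent of $k$ and $l$, and it vanishes on $\Map_c(S)$ \cite[Section~3]{APV}. Since the core and its image under $f$ have the same genus, $\Phi$ takes values in $\Lambda=\{(m_e):\sum_e m_e=0\}\cong\mathbb Z^{n-1}$. The next two observations are also used in \cite{ADL}.

\begin{lemma}\label{lem:flux}\leavevmode
\begin{enumerate}
\item The image of $\cH(S,\cR)\cap\PMap(S)$ under $\Phi$ contains $g\Lambda$.
\item If a homeomorphism $f$ fixes every end and has flux zero, then $f(Y^e_k)\cap Y^e_k\ne\emptyset$ for all $e$ and all large $k$.
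\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $(m_e)\in\Lambda$ and large $k$, the markings define shifts $U^e_k\to U^e_{k+m_e}$. The compact surfaces complementary to the domains and to the ranges have equal genus and $n$ boundary curves each. So the shifts extend to a homeomorphism of $S$, whose flux is $(gm_e)$.

(2) Write $Y=Y^e_k$ and $S\setminus Y=V\sqcup W$, where $W$ is the interior of $U^e_{k+1}$. Then $f(W)$ meets $W$, and for large $k$ also $f(V)$ meets $V$. Suppose that $f(Y)$ misses $Y$, so that it lies in $V$ or in $W$. In the first case the connected set $Y\cup W$ misses $f(Y)$, hence lies in $f(W)$. Thus $U^e_k\subset f(U^e_{k+1})$ and $\Phi_e(f)\le-g$. In the second case we similarly get $V\cup Y\subset f(V)$, so $f(U^e_k)\subset U^e_{k+1}$ and $\Phi_e(f)\ge g$.
\end{proof}

\subsection{Compact support}
We need two standard facts about isotopies; see \cite{Epstein,CC} and \cite[Lemma~2.9]{Primer}. First, homotopic homeomorphisms of $S$ are isotopic. Second, given finitely many disjoint, essential, pairwise non-isotopic simple closed curves, a homeomorphism that preserves the oriented homotopy class of each is isotopic to one that fixes them pointwise.

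\begin{lemma}\label{lem:support}
Let $h$ be a homeomorphism of $S$ and let $k\ge2$. If $h|_{U^e_k}\colon U^e_k\to S$ is homotopic to the inclusion for every end $e$, then $h$ represents an element of $\Map_c(S)$.
\end{lemma}

\begin{proof}
After an isotopy, $h$ fixes each curve $\partial U^e_k$ pointwise, and so preserves its sides. Then $h$ is the product of a compactly supported map and the maps $h_e$ that equal $h$ on $U^e_k$ and the identity elsewhere. Take a basepoint on $\alpha=\partial U^e_k$. By hypothesis, $h$ acts on $\pi_1(U^e_k)$ as conjugation by some $c\in\pi_1(S)$, and $c$ commutes with $\alpha$ since $h$ fixes $\alpha$. The group $\pi_1(S)$ is free and the simple curve $\alpha$ is not a proper power, so $c$ is a power of $\alpha$. By van Kampen's theorem, $h_e$ acts on $\pi_1(S)$ in the same way as a power of the Dehn twist about $\alpha$. As $S$ is aspherical, these two maps are homotopic, hence isotopic.
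\end{proof}

\section{Surfaces with bounded pieces}\label{sec:bounded}

From now on $X$ has $D$--bounded pieces, $r$ and $\epsilon$ are given by \eqref{eq:constants}, and $B\subset\hyp$ is the closed $r$--ball about $o$.

\subsection{Short loops}
We begin by finding two short non-commuting loops at every point of every piece.

\begin{lemma}\label{lem:loops}
Let $\pi\colon\hyp\to X$ be a holomorphic universal covering with deck group $\Gamma$, and suppose that $\pi(z)$ lies in a piece. Then:
\begin{enumerate}
\item there are non-commuting $a,b\in\Gamma$ that move $z$ by at most $r$;
\item every nontrivial element of $\Gamma$ moves $z$ by at least $3\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The piece has positive genus, so the loops in it based at $\pi(z)$ give a non-abelian subgroup of $\Gamma$. Such a loop lifts to a path from $z$ to some $\gamma z$. As $D<r/2$, the path is covered by the open balls of radius $r/2$ about the points of $\Gamma z$. Hence there is a chain $1=\gamma_0,\dots,\gamma_m=\gamma$ in $\Gamma$ with $d(\gamma_{j-1}z,\gamma_jz)<r$. Thus $\gamma$ is a product of elements $\gamma_{j-1}^{-1}\gamma_j$ that move $z$ by less than $r$. It follows that the elements with this property cannot all commute, proving (1).

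By (H1), a nontrivial element of $\Gamma$ fails to commute with $a$ or with $b$. Now (2) follows from (H2) and \eqref{eq:constants}.
\end{proof}

\subsection{Displacement near the ends}
A lift with small displacement must commute with the two elements just found. This forces any conformal limit of such lifts to be trivial.

\begin{proof}[Proof of Proposition~\ref{prop:level}]
The level set is closed. If it is not compact, there are points $x_k$ leaving every compact set with $\delta_f(x_k)=\epsilon$. We may assume that each $x_k$ is at distance more than $r+\epsilon$ from the core, so that Lemma~\ref{lem:loops} applies at all the points used below. Let $\pi_k$ be a covering centered at $x_k$, with deck group $\Gamma_k$. Choose non-commuting $a_k,b_k\in\Gamma_k$ that send $o$ into $B$, and a lift $F_k$ of $f$ with $d(o,F_ko)\le\epsilon$.

For each $z\in B$, the point $F_kz$ is within $\epsilon$ of the orbit $\Gamma_kz$. By Lemma~\ref{lem:loops}(2), $d(z,F_kz)$ is then either at most $\epsilon$ or at least $2\epsilon$. Since $B$ is connected,
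\[
d(z,F_kz)\le\epsilon\quad\text{for all }z\in B.
\]
In particular, $F_ka_k(o)$ and $a_kF_k(o)$ are both within $\epsilon$ of $a_k(o)$. The maps $F_ka_k$ and $a_kF_k$ are lifts of $f$, so they differ by a deck transformation, and this moves $a_kF_k(o)$ by at most $2\epsilon$. It is therefore trivial. Thus $F_k$ commutes with $a_k$, and likewise with $b_k$.

The isometries sending $o$ into $B$ form a compact set. Using this and Lemma~\ref{lem:limit}, pass to a subsequence along which $a_k,b_k,F_k$ converge to $a,b,A\in\PSL$. Then $A$ commutes with $a$ and $b$. But $a$ and $b$ do not commute with each other, because every commutator $[a_k,b_k]$ moves $o$ by at least $3\epsilon$. By (H1), $A$ is the identity. Hence
\[
\epsilon=\delta_f(x_k)\le\max_{z\in B}d(z,F_kz)\longrightarrow0,
\]
a contradiction.
\end{proof}

\subsection{Maps of flux zero}
The set
\[
Q=\{A\in\PSL: A(B)\cap B\ne\emptyset\}
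\]
is compact in the metric $\max_{z\in B}d(Az,A'z)$. Partition it into finitely many \emph{cells} of diameter less than $\epsilon$. The number $N$ of cells can be chosen to depend only on $D$.

\begin{lemma}\label{lem:families}
The index of $\Map_c(S)$ in $\Mod_0(X)\cap\ker\Phi$ is at most $N^n$.
\end{lemma}

\begin{proof}
Take $N^n+1$ asymptotically conformal homeomorphisms $f_j$ that fix every end and have flux zero. We show that two of them lie in the same coset.

Fix an end $e$, choose $x_k\in Y^e_k$, and let $\pi_k$ be a covering centered at $x_k$. Then $Y^e_k\subset\pi_k(B)$. By Lemma~\ref{lem:flux}(2), for large $k$ each $f_j$ sends some point of $\pi_k(B)$ into $\pi_k(B)$, and so has a lift $F_{j,k}$ with $F_{j,k}(B)\cap B\ne\emptyset$. By Lemma~\ref{lem:limit}, there is a subsequence along which, for every $j$, the lifts $F_{j,k}$ converge to some $A^e_j\in Q$.

Do this for each of the $n$ ends. By the pigeonhole principle, there are $i\ne j$ such that $A^e_i$ and $A^e_j$ lie in the same cell for every $e$. Put $h=f_i^{-1}f_j$. By Proposition~\ref{prop:level}, there is $l\ge2$ such that $\delta_h$ omits the value $\epsilon$ on every $U^e_l$.

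Along the subsequence chosen for $e$, the lifts $F_{i,k}^{-1}F_{j,k}$ of $h$ converge uniformly on $B$ to $(A^e_i)^{-1}A^e_j$, which moves every point of $B$ by less than $\epsilon$. So $\delta_h(x_k)<\epsilon$ for some $x_k\in U^e_l$. As $U^e_l$ is connected, $\delta_h<\epsilon$ on all of $U^e_l$.

Thus for $x\in U^e_l$ the distance $d(x,h(x))$ is less than the injectivity radius at $x$, which is at least $3\epsilon/2$ by Lemma~\ref{lem:loops}(2). Moving along the unique shortest geodesic from $x$ to $h(x)$ gives a homotopy from the inclusion to $h|_{U^e_l}$. This holds for every end, so $h$ represents an element of $\Map_c(S)$ by Lemma~\ref{lem:support}.
\end{proof}

\section{The index of the surface Houghton group}\label{sec:index}

It remains to account for the flux and for permutations of the ends.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ and $H$ be the intersections of $\Mod_0(X)$ and $\cH(S,\cR)$ with $\PMap(S)$, so that $H<G$. We have $g\Lambda<\Phi(H)<\Phi(G)<\Lambda$ by Lemma~\ref{lem:flux}(1), and $\Map_c(S)<H\cap\ker\Phi$. Lemma~\ref{lem:families} now gives
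\[
[G:H]=[\Phi(G):\Phi(H)]\cdot[G\cap\ker\Phi:H\cap\ker\Phi]\le g^{n-1}N^n.
\]
Since $G$ has index at most $n!$ in $\Mod_0(X)$, we conclude that
\[
[\Mod_0(X):\cH(S,\cR)]\le n!\,g^{n-1}N^n.\qedhere
\]
\end{proof}

\end{document}
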